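\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\def\ffi{\varphi}
\def\eps{\varepsilon}
\def\C{{\mathbb{C}}}
\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\dd{{\mathcal D}}

\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\scal}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Uncertainty principles without spectral theory]{Uncertainty principles for orthonormal sequences without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaming and Powell gave quantitative forms of two theorems of H.S. Shapiro on orthonormal
sequences in $L^2(\R)$: a sharp Mean-Dispersion Principle, and an Umbrella Theorem in which
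the length of the sequence is bounded by the size of a spherical code.

We give short elementary proofs of both. The first, with its equality case, is obtained by
choosing a linear combination that vanishes at the zeros of one Hermite function and completing
a square. Neither Hermite expansions nor the completeness of the Hermite functions is needed.
The second is obtained, with a better constant, from Bessel's inequality and a sum of roots of unity.
\end{abstract}


\maketitle

\section{Introduction}

Heisenberg's inequality limits how well one function can be concentrated in both time and
frequency; see \cite{FS} for a survey. For an orthonormal sequence the obstruction is stronger,
since a bounded part of the time-frequency plane has room for only finitely many of its elements.
This note is about counting these elements by the simplest possible means.

We normalize the \emph{Fourier transform} by $\widehat f(\xi)=\int f(t)e^{-2i\pi t\xi}\,dt$.
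The \emph{mean} and the \emph{dispersion} of a unit vector $f\in L^2(\R)$ are
$$
\mu(f)=\int t|f(t)|^2dt,\qquad \Delta(f)=\Bigl(\int|t-\mu(f)|^2|f(t)|^2dt\Bigr)^{1/2}.
$$
The subject starts with two results that Shapiro \cite{Sh} proved by compactness.

\begin{theorem}[Shapiro's Mean-Dispersion Principle]
An orthonormal sequence $\{e_k\}\subset L^2(\R)$ along which $\mu(e_k)$, $\mu(\widehat{e_k})$,
$\Delta(e_k)$ and $\Delta(\widehat{e_k})$ stay bounded has finitely many terms.
\end{theorem}

\begin{theorem}[Shapiro's Umbrella Theorem]
An orthonormal sequence $\{e_k\}\subset L^2(\R)$ with $|e_k|\leq|\ffi|$ and
$|\widehat{e_k}|\leq|\psi|$ almost everywhere, for some fixed $\ffi,\psi\in L^2(\R)$, has
finitely many terms.
\end{theorem}

Jaming and Powell \cite{JP} made both statements quantitative. For the first they obtained a sharp
inequality by applying the Rayleigh-Ritz technique to the Hermite operator. Boiti, Jornet and
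Oliaro \cite{BJO} later removed the Rayleigh-Ritz technique by working directly with Hermite
coefficients, in the setting of the Wigner transform. Both proofs rest on the diagonalization of
the Hermite operator. They need the Hermite functions to be complete, and they need the second
moments of an arbitrary $f$ and of $\widehat f$ to be expressed through the Hermite series of $f$.

For the second statement, \cite{JP} uses prolate spheroidal wave functions and the approximation
theorem of Landau and Pollak \cite{LP} to bound the length of the sequence by the size of a
spherical code. Malinnikova \cite{Ma} found a much shorter route to a quantitative Umbrella Theorem,
through the trace of the time-frequency limiting operator that Donoho and Stark \cite{DS} had used
for a single function. Her error term is linear in the $L^2$ norm of the tails, whereas that of
\cite{JP} is quadratic. For this reason her inequality does not contain the bound of \cite{JP};
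see Remark \ref{rem.compare}. A quadratic error term appears in an asymptotic estimate of Abreu and
Pereira \cite{AP}, which relies on Landau's eigenvalue asymptotics. Versions of Shapiro's theorems
for continuous frames, based on a pointwise use of Bessel's inequality, are given in \cite{ACM}.

\subsection*{Overview and main results}
We prove the main theorems of \cite{JP} from calculus, linear algebra, Plancherel's theorem and
Bessel's inequality.

Section \ref{sec.md} proves the sharp Mean-Dispersion Principle, Theorem \ref{th.md}. The idea is
that Heisenberg's inequality improves by the factor $2n+1$ for functions that vanish at the zeros
of the $n$-th Hermite function, and that any $n+1$ orthonormal functions have a nontrivial
combination of this kind. No operator and no series expansion occurs. The ingredients are classical.
The completed square is Picone's identity \cite{Pi}, vanishing conditions are a standard choice of
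constraints in Courant's max-min method \cite[Chapter VI]{CH}, and adding up over an adapted basis
is a familiar way to prove Ky Fan's inequality \cite{Fan}. We have not seen them applied to this theorem.

Section \ref{sec.umb} proves the Quantitative Umbrella Theorem, Theorem \ref{th.umb}, and the
principle for generalized dispersions, Corollary \ref{cor.p}. The counting step is Malinnikova's
argument with two changes. Bessel's inequality replaces the Hilbert-Schmidt and trace class
operators, and estimating the mass \emph{outside} the frequency set makes the error quadratic.
A geometric sum then gives the spherical code bound, so that the Landau-Pollak theorem is not needed.

Numbered references to \cite{JP} are to the arXiv version. Its two main statements each contain
a misprint, which we explain in Remarks \ref{rem.const} and \ref{rem.max}.

\section{Means, dispersions and the zeros of Hermite functions}\label{sec.md}

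\subsection{The Hermite equation}

For $f\in L^2(\R)$ put
$$
E(f)=\int t^2|f(t)|^2dt+\int\xi^2|\widehat f(\xi)|^2d\xi\in[0,\infty].
$$
When $\norm{f}_2=1$, this is $\Delta^2(f)+\Delta^2(\widehat f\,)+|\mu(f)|^2+|\mu(\widehat f\,)|^2$,
a sum that we read as $+\infty$ if a second moment diverges. Let $\dd$ be the space on which $E$ is
finite. Each $f\in\dd$ has a locally absolutely continuous representative with $f'\in L^2(\R)$, and we
always use that representative. By Plancherel's theorem, $E(f)=E(f,f)$ on $\dd$, where
$$
E(f,g)=\int\Bigl(\frac{1}{4\pi^2}f'\,\overline{g'}+t^2f\,\overline g\Bigr)dt.
$$

Let $u(t)=e^{-2\pi t^2}$. The \emph{Hermite function} $h_k$ is $(-1)^ke^{\pi t^2}u^{(k)}$, divided by
its $L^2$ norm. Thus $h_k=P_ke^{-\pi t^2}$ with $P_k$ a real polynomial of degree $k$.
Differentiating $u'=-4\pi tu$ a further $k+1$ times gives
$u^{(k+2)}+4\pi tu^{(k+1)}+4\pi(k+1)u^{(k)}=0$, that is,
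\begin{equation}\label{eq.ode}
h_k''=4\pi^2(t^2-\lambda_k)h_k,\qquad \lambda_k=\frac{2k+1}{2\pi}.
\end{equation}
An integration by parts turns this into
\begin{equation}\label{eq.weak}
E(f,h_k)=\lambda_k\scal{f,h_k},\qquad f\in\dd.
\end{equation}
In particular $E(h_k)=\lambda_k$, and the $h_k$ are orthonormal because the $\lambda_k$ are distinct.

\subsection{Heisenberg's inequality with prescribed zeros}

For $n=0$ the next lemma has no vanishing hypothesis. It is then the additive form of Heisenberg's
inequality, and the proof reduces to the usual one.

\begin{lemma}\label{lem.zeros}
If $f\in\dd$ vanishes at every real zero of $h_n$, then $E(f)\geq\lambda_n\norm{f}_2^2$.
\end{lemma}

\begin{proof}
Let $w=h_n'/h_n=P_n'/P_n-2\pi t$, and let $I$ be one of the open intervals into which the real zeros
of $h_n$ divide $\R$. By \eqref{eq.ode} we have $w'+w^2=4\pi^2(t^2-\lambda_n)$, so almost everywhere on $I$,
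\begin{equation}\label{eq.square}
|f'|^2+4\pi^2(t^2-\lambda_n)|f|^2=|f'-wf|^2+\bigl(w|f|^2\bigr)'.
\end{equation}
The last term leaves no boundary contribution. At a finite endpoint $z$ of $I$, the function $w$ has a
simple pole, while $|f(t)|^2=\bigl|\int_z^tf'\bigr|^2=o(|t-z|)$ by the Cauchy-Schwarz inequality.
Hence $w|f|^2\to0$ there. Near an infinite endpoint $w=O(|t|)$, so $w|f|^2$ is integrable and tends to
$0$ along a sequence.

The left side of \eqref{eq.square} is integrable on $\R$. Integrating over compact intervals that
exhaust $I$, we find that its integral over $I$ is nonnegative. The sum of these integrals over all
$I$ is $4\pi^2\bigl(E(f)-\lambda_n\norm{f}_2^2\bigr)$.
\end{proof}

\subsection{The sharp inequality}

\begin{theorem}[Mean-Dispersion Principle, {\cite[Theorem 2.3]{JP}}]\label{th.md}
Every orthonormal set $\{e_k\}_{k=0}^n\subset L^2(\R)$ satisfies
\begin{equation}\label{eq.md}
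\sum_{k=0}^n\Bigl(\Delta^2(e_k)+\Delta^2(\widehat{e_k})+|\mu(e_k)|^2+|\mu(\widehat{e_k})|^2\Bigr)
\geq\frac{(n+1)^2}{2\pi}.
\end{equation}
An orthonormal set $\{e_k\}_{k=0}^{n_0}$ gives equality for every $n\leq n_0$ if and only if
$e_k=c_kh_k$ with $|c_k|=1$ for every $k\leq n_0$.
\end{theorem}

\begin{proof}
We may assume that all the $e_k$ lie in $\dd$, and we argue by induction on $n$. Their span $V$ has
dimension $n+1$, and $h_n$ has at most $n$ real zeros. So some unit vector $f_n\in V$ vanishes at all
of these zeros. Complete it to an orthonormal basis $f_0,\ldots,f_n$ of $V$. The trace of the form $E$
on $V$ does not depend on the orthonormal basis. Hence the induction hypothesis (empty if $n=0$) and
Lemma \ref{lem.zeros} give
$$
\sum_{k=0}^nE(e_k)=\sum_{k=0}^{n-1}E(f_k)+E(f_n)\geq\frac{n^2}{2\pi}+\frac{2n+1}{2\pi}
=\frac{(n+1)^2}{2\pi}.
$$

The equality case follows from the inequality itself. Equality for all $n\leq n_0$ means that
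$E(e_n)=\lambda_n$ for all $n\leq n_0$, and this holds when $e_n=c_nh_n$. Conversely, suppose that it
holds and that $e_k=c_kh_k$ is known for $k<n$. Then $e_n=ch_n+g$ with $g$ orthogonal to
$h_0,\ldots,h_n$. If $g\neq0$, then \eqref{eq.md} for the set $h_0,\ldots,h_n,g/\norm{g}_2$ gives
$E(g)\geq\lambda_{n+1}\norm{g}_2^2$. By \eqref{eq.weak},
$$
\lambda_n=E(e_n)=\lambda_n|c|^2+E(g)>\lambda_n\bigl(|c|^2+\norm{g}_2^2\bigr)=\lambda_n,
$$
which is absurd. So $e_n=ch_n$, and $|c|=1$.
\end{proof}

In particular, if all the means and dispersions in \eqref{eq.md} are at most $A$ in modulus, then
the set has at most $8\pi A^2$ elements.

\begin{remark}\label{rem.const}
The right side of \eqref{eq.md} is printed in \cite{JP} as the smaller number $(n+1)(2n+1)/4\pi$.
The proof there gives $\lambda_0+\cdots+\lambda_n=(n+1)^2/2\pi$. This is the value to which the
equality statement refers, and the one quoted in \cite{Ma}.
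\end{remark}

\section{Bessel's inequality, spherical codes and the Umbrella Theorem}\label{sec.umb}

\subsection{A lower bound for spherical codes}

Let $\K$ be $\R$ or $\C$, let $d\geq1$, and let $0\leq\alpha<1$. As in \cite{JP}, we write
$N^s_\K(\alpha,d)$ for the largest number of unit vectors in $\K^d$ whose pairwise scalar products
have modulus at most $\alpha$. This number is finite by compactness, and it is nondecreasing in $\alpha$.
Also $N^s_\C(\alpha,d)\leq N^s_\R(\alpha,2d)$, because the real part of the scalar product of $\C^d$ is
the scalar product of $\R^{2d}$.

The vectors in the next proof are the well-known harmonic frames; see \cite{Wa}.

\begin{lemma}\label{lem.code}
If $N$ is a positive integer and $N\leq(1+\alpha)d$, then $N\leq N^s_\C(\alpha,d)$.
\end{lemma}

\begin{proof}
For $N\leq d$, use orthonormal vectors. For $N>d$, let $\omega=e^{2i\pi/N}$ and
$v_m=d^{-1/2}(\omega^{mj})_{j=0}^{d-1}$, $0\leq m<N$. If $l\neq m$, the sum of $\omega^{(l-m)j}$ over
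$0\leq j<N$ is zero, so
\[
|\scal{v_l,v_m}|=\frac1d\,\Bigl|\sum_{j=d}^{N-1}\omega^{(l-m)j}\Bigr|\leq\frac{N-d}{d}\leq\alpha.
\qedhere
\]
\end{proof}

\subsection{Counting concentrated functions}

\begin{proposition}\label{prop.count}
Let $S,\Sigma\subset\R$ have finite measure, and let $\{e_n\}_{n=1}^N\subset L^2(\R)$ be an
orthonormal set with $\norm{e_n}_{L^2(\R\setminus S)}\leq\eta$ and
$\norm{\widehat{e_n}}_{L^2(\R\setminus\Sigma)}\leq\eta$ for all $n$. Then
\begin{equation}\label{eq.count}
(1-5\eta^2)N\leq|S|\,|\Sigma|.
\end{equation}
In particular, if $S=\Sigma=[-T,T]$, $d=\lfloor4T^2\rfloor+1$ and $\eta^2<1/10$, then
\begin{equation}\label{eq.code}
N\leq N^s_\C\Bigl(\frac{5\eta^2}{1-5\eta^2},d\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $f_n=\mathbf 1_Se_n$. Then $\widehat{f_n}(\xi)$ is the scalar product of $e_n$ with
$\mathbf 1_S(t)e^{2i\pi t\xi}$, so Bessel's inequality gives
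$$
\sum_{n=1}^N|\widehat{f_n}(\xi)|^2\leq|S|\qquad\mbox{for every }\xi.
$$
By Plancherel's theorem, $\|\widehat{f_n}\|_2^2\geq1-\eta^2$ and
$\|\widehat{f_n}-\widehat{e_n}\|_2\leq\eta$. The latter gives
$\|\widehat{f_n}\|_{L^2(\R\setminus\Sigma)}\leq2\eta$, and therefore
$\int_\Sigma|\widehat{f_n}|^2\geq1-\eta^2-4\eta^2$. Integrating the displayed inequality over
$\Sigma$ proves \eqref{eq.count}.

In the special case, \eqref{eq.count} yields $N\leq(1+\alpha)d$ with $\alpha=5\eta^2/(1-5\eta^2)<1$,
and Lemma \ref{lem.code} applies.
\end{proof}

\subsection{Dispersions of order $p$}

For $p>1$ and $\norm{f}_2=1$, let $\Delta_p^2(f)$ be the minimum of $\int|t-a|^p|f(t)|^2dt$ over
$a\in\R$. When it is finite, let $\mu_p(f)$ be the point where it is attained.

\begin{corollary}[{\cite[Corollary 3.7]{JP}}]\label{cor.p}
Let $A>0$, $p>1$ and $0<\eps<1/(7\sqrt2)$. Put $T=A+(A/\eps)^{2/p}$, $d=\lfloor4T^2\rfloor+1$ and
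$\alpha=49\eps^2/(1-49\eps^2)$. Suppose that $\{e_n\}_{n=1}^N$ is orthonormal and that $|\mu_p(e_n)|$,
$|\mu_p(\widehat{e_n})|$, $\Delta_p(e_n)$, $\Delta_p(\widehat{e_n})$ never exceed $A$. Then
$N\leq N^s_\C(\alpha,d)\leq N^s_\R(\alpha,2d)$.
\end{corollary}

\begin{proof}
If $|t|>T$, then $|t-\mu_p(e_n)|^p>(A/\eps)^2$. Hence
$\int_{|t|>T}|e_n|^2\leq(\eps/A)^2\Delta_p^2(e_n)\leq\eps^2$, and likewise for $\widehat{e_n}$.
Now use \eqref{eq.code} with $\eta=\eps$, noting that $5\eps^2/(1-5\eps^2)\leq\alpha<1$.
\end{proof}

\subsection{Sequences under an umbrella}

For $f\in L^2(\R)$ and $\eps>0$, let $C_f(\eps)$ be the infimum of the numbers $T\geq0$ such that
$\int_{|t|>T}|f|^2\leq\eps^2\norm{f}_2^2$. It is always finite.

\begin{theorem}[Quantitative Umbrella Theorem, {\cite[Theorem 3.8]{JP}}]\label{th.umb}
Let $\ffi,\psi\in L^2(\R)$ with $M=\max\{\norm{\ffi}_2,\norm{\psi}_2\}\geq1$. Let
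$0<\eps\leq\frac1{50M}$, $T>\max\{C_\ffi(\eps),C_\psi(\eps)\}$ and $d=\lfloor4T^2\rfloor+1$.
If $\{e_n\}_{n=1}^N$ is orthonormal, with $|e_n|\leq|\ffi|$ and $|\widehat{e_n}|\leq|\psi|$ almost
everywhere for all $n$, then
$$
N\leq N^s_\C(50\eps^2M^2,d)\leq N^s_\R(50\eps^2M^2,2d).
$$
Thus $N$ is bounded in terms of $\ffi$ and $\psi$ alone. Moreover, $50\eps^2M^2$ may be replaced by
$6\eps^2M^2$, and $N\leq4T^2/(1-5\eps^2M^2)$.
\end{theorem}

\begin{proof}
Outside $[-T,T]$, the functions $\ffi$ and $\psi$ have $L^2$ norm at most $\eta=\eps M$, and so do all
the $e_n$ and $\widehat{e_n}$. Since $\eta\leq1/50$, we have $5\eta^2/(1-5\eta^2)\leq6\eta^2$.
All the assertions now follow from Proposition \ref{prop.count}.
\end{proof}

\begin{remark}\label{rem.max}
In \cite{JP}, $M$ is printed as the minimum of the two norms. The proof there needs the maximum, and
with the minimum the bound is false. To see this, take any $N$ and set
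$$
\ffi=2^{-1/2}\mathbf 1_{[-1,1]},\qquad e_n(t)=\ffi(t)e^{i\pi nt},\qquad
\psi=K\mathbf 1_{[-1,1]}+\sum_{n=1}^N|\widehat{e_n}|.
$$
For large $K$ the smaller norm is $1$, and $C_\ffi(1/50)$ and $C_\psi(1/50)$ are at most $1$.
The choice $\eps=1/50$, $T=2$ would then give $N\leq N^s_\C(1/50,17)$ for every $N$.
\end{remark}

\begin{remark}\label{rem.compare}
Under the hypotheses of Proposition \ref{prop.count}, Malinnikova's inequality \cite[Theorem 2]{Ma}
reads $(1-3\eta)N\leq|S|\,|\Sigma|$. For $\eta=\eps M=10^{-3}$ and $T=50$ it gives $N\leq10030$.
The code bound of \cite{JP} is $N\leq10001$, because $N^s_\C(\alpha,d)=d$ when $\alpha<1/d$
\cite[Lemma 3.1]{JP}. Inequality \eqref{eq.count} gives $N\leq10000$.
\end{remark}

\end{document}
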